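\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\F}{\mathbb F}
\newcommand{\br}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\Lt}{\mathrm{L}_2}
\newcommand{\Ut}{\mathrm{U}_3}

\begin{document}

\title[Joins of invariant subgroups]{Coprime automorphisms of $K$-groups and joins of invariant subgroups}
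\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the finite group $A$ act coprimely on the finite $K$-group $G$. Flavell proved that if $A$ is elementary abelian and the property $\cP$ is closed under subgroups, quotients and extensions, then $G$ has a largest $AC_G(A)$-invariant $\cP$-subgroup. We allow $A$ to be arbitrary, ask only for closure under normal subgroups, quotients and extensions, and determine exactly the pairs $(A,\cP)$ for which the conclusion holds for every $G$.

This is deduced from a description of the composition factors of a group that is generated by $AC_G(A)$-invariant subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let the group $A$ act coprimely on the $K$-group $G$ and let $\cP$ be a group theoretic property. The $AC_G(A)$-invariant $\cP$-subgroups of $G$ generate a subgroup $O_{\cP}(G;A)$, and we ask whether it is again a $\cP$-group. McBride \cite[Lemma~3.1]{McB} considered the property ``is solvable'' in his work on near solvable signalizer functors. The strongest result known to us is that of Flavell \cite[Theorem~5.2]{II}, which is used in his proof \cite{SFT} of the Nonsolvable Signalizer Functor Theorem. It gives a positive answer when $A$ is elementary abelian and $\cP$ is closed under subgroups, quotients and extensions.

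Here $A$ is any finite group, and $\cP$ need only be closed under normal subgroups, quotients and extensions. The main result, Theorem~\ref{p:main}, is a necessary and sufficient condition on $(A,\cP)$ for $O_{\cP}(G;A)$ to be a $\cP$-group for all $G$. There are precisely two obstructions. One comes from field automorphisms of composite order and the other from Schur multipliers. It follows that Flavell's theorem holds whenever $A$ has no element of composite order, that subgroup closure is superfluous when $|A|$ is prime, and that a largest $AC_G(A)$-invariant solvable subgroup exists for every $A$. We also list the groups $A$ for which his theorem holds as it stands. An $r$-group is on the list if and only if $r=2$ or its exponent divides $r$.

Behind this lies Theorem~\ref{j:main}, on the composition factors of a join of $AC_G(A)$-invariant subgroups. It is a counterpart of Wielandt's theorem \cite{W} that a join of subnormal subgroups has no new composition factors. Nonabelian factors are dealt with in \S\ref{s} and \S\ref{n}. For abelian factors, the Schur--Zassenhaus argument of \cite[\S5]{II} is no longer available, and a vanishing theorem for cohomology, proved in \S\ref{m}, takes its place. Finally, in \S\ref{near} the restriction on $A$ is removed from \cite[Theorem~6.4(a)]{II}, which concerns near $(A,\cP)$-groups.

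\section{Preliminaries}\label{prel}

Apart from the algebraic groups in \S\ref{s} and their automorphism groups, all groups are finite. A \emph{$K$-group} is a group whose simple sections are all known simple groups. We write $\Mult(S)$ for the Schur multiplier of $S$. The trivial group counts as cyclic of prime power order.

An action of $A$ on $G$ is \emph{coprime} if $(|A|,|G|)=1$. By the Odd Order Theorem, $A$ or $G$ is then solvable. The name \emph{Coprime Action} refers to the following facts \cite[Theorem~3.4]{I}. The group $C_G(A)$ maps onto $C_{G/N}(A)$ for each $A$-invariant $N\unlhd G$. We have $[G,A,A]=[G,A]$, and $G=C_G(A)\times[G,A]$ if $G$ is abelian. Each $A$-invariant $p$-subgroup lies in an $A$-invariant Sylow $p$-subgroup, and $C_G(A)$ is transitive on the latter.

\begin{Lemma}[{\cite[Lemmas~3.6 and 3.8]{I}}]\label{prel:1}\mbox{}
\begin{enumerate}
\item[(a)] If $A$ acts on $L=S_1\times\cdots\times S_k$ and permutes the factors transitively, then projection maps $C_L(A)$ isomorphically onto $C_{S_1}(N_A(S_1))$.
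\item[(b)] If $A$ acts coprimely on $H$, and $AH$ acts on a set on which $A$ is transitive, then $H$ acts trivially.
\end{enumerate}
\end{Lemma}

Most of the argument takes place in the following setting.

\begin{Hypothesis}\label{prel:h}\mbox{}
\begin{itemize}
\item The group $A$ acts coprimely on the $K$-group $G$.
\item $\cH$ is a set of $AC_G(A)$-invariant subgroups with $G=\langle\cH\rangle$.
\item $\Sigma$ is the class of simple groups that are isomorphic to a composition factor of a member of $\cH$.
\end{itemize}
\end{Hypothesis}

\noindent The condition $G=\langle\cH\rangle$ can always be arranged by replacing $G$ with $\langle\cH\rangle$. By Coprime Action the hypothesis passes to quotients by $A$-invariant normal subgroups, and $\Sigma$ does not grow in the process.

\section{Simple groups}\label{s}

Let $X$ be a Lie type, possibly twisted, and let $q$ be a power of the prime $p$ for which it is defined. We write $X(q)=O^{p'}(C_{\bG}(\rho))$, where $\bG$ is the adjoint simple algebraic group, with Weyl group $W$, and $\rho$ is the standard Steinberg endomorphism. The parameter is normalized as in $\Ut(2)$ and $\Sz(8)$. The next two facts come from \cite[2.2.7, 2.2.10, 2.5.12, 7.1.2]{GLS}.

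\begin{enumerate}
\item[(K1)] $X(q)$ is simple, except for the Frobenius groups
\[
\Lt(2)\cong 3{:}2,\quad \Lt(3)\cong 2^2{:}3,\quad \Sz(2)\cong 5{:}4,\quad \Ut(2)\cong 3^2{:}Q_8
\]
and the almost simple groups $\mathrm{Sp}_4(2)$, $G_2(2)$, ${}^2G_2(3)$, ${}^2F_4(2)$, whose socles have index $p$. In all cases $F^*(X(q))$ is the only minimal normal subgroup, and no proper subnormal subgroup is isomorphic to a group $X'(q')$ with $q'$ a power of $p$.
\item[(K2)] Let $S$ be a nonabelian simple $K$-group and let $R\leq\Aut(S)$ have order $n>1$ coprime to $|S|$. Then $S$ may be identified with some $X(q^n)=O^{p'}(C_{\bG}(\rho^n))$ in such a way that $\rho$ induces a generator of $R$. In particular $R$ is cyclic of odd order.
\end{enumerate}

Call $X(q)$ \emph{small} if it is $\Lt(2)$ or $\Sz(2)$. In that case, for odd $m$ put
\[
T_m=C_{X(2^m)}\bigl(F^*(X(2))\bigr).
\]
By \cite[II.8]{Hup} and \cite{Suz}, $T_m$ is cyclic. Its order is $2^m+1$ for $\Lt$, and whichever of $2^m\pm2^{(m+1)/2}+1$ is a multiple of $5$ for $\Sz$. The normalizer in $X(2^m)$ of any nontrivial subgroup of $T_m$ is $T_mX(2)$, a Frobenius group with kernel $T_m$ and complement of order $2$ or $4$. Inside the cyclic group $T_{mm'}$ we have $T_m\cap T_{m'}=T_{(m,m')}$. So if a prime divides some $|T_m|$, the values of $m$ for which it does so are the odd multiples of the least one.

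\begin{Definition}\label{s:deg}
Let $m$ be an odd positive integer. A simple group $F$ has \emph{degree $m$ over $X(q)$} if
\begin{itemize}
\item $F\cong X(q^m)$; or
\item $X(q)$ is small, $|F|$ is prime, and $m$ is least such that $|F|$ divides $|T_m|$.
\end{itemize}
\end{Definition}

For the rest of the section we work under:

\begin{Hypothesis}\label{s:h}
$S=X(q^n)$ and $R$ are as in \textup{(K2)}, and $C=C_S(R)$.
\end{Hypothesis}

\begin{Theorem}\label{s:main}
Let $Y\neq1$ be an $RC$-invariant subgroup of $S$ and put $m=|R:C_R(Y)|$. One of the following holds.
\begin{enumerate}
\item[(a)] $m=1$ and $F^*(C)\leq Y\leq C$.
\item[(b)] $m>1$ and $Y=X(q^m)$.
\item[(c)] $m>1$, $X(q)$ is small, $Y\leq T_nC$, and $m$ is the least common multiple of the degrees of the subgroups of prime order in $Y\cap T_n$.
\end{enumerate}
\end{Theorem}

\noindent For prime $n$ this is essentially due to Burgoyne, Griess and Lyons \cite{BGL}; see \cite[Theorem~4.1]{I}. Overgroups of subfield subgroups were also studied by Nuzhin \cite{Nu}. Since we need composite $n$ and the smallest fields, we give a proof. In the next lemma, (b) is \cite[Lemma~3.4]{DGMS} and the other parts are standard.

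\begin{Lemma}\label{s:1}\mbox{}
\begin{enumerate}
\item[(a)] If $E\leq R$ has index $m$ then $C_S(E)=X(q^m)$. This group is simple if $m>1$.
\item[(b)] If the prime $t\neq p$ divides $|C|$ then $C$ contains every $R$-invariant $t$-subgroup of $S$.
\item[(c)] If $n$ is composite and $1<m\mid n$ then $|\Mult(S)|$ divides $|\Mult(X(q^m))|$.
\item[(d)] $C_{\Aut(S)}(C)=R$.
\item[(e)] $C_S(F^*(C))$ is trivial if $C$ is nonsolvable, and equals $F^*(C)$ if $C$ is $\Lt(3)$ or $\Ut(2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a),(b). The order of $C_{\bG}(\rho)$ is a power of $q$ times a product of terms $(q^j\pm1)^{\pm1}$, and $d(q)=|C_{\bG}(\rho):X(q)|$ has the form $(c,q^i\pm1)$. The order formulae show that the primes dividing $c$ or any $2j$ divide $|W|$, and that the primes dividing $|W|$ divide $|X(q)|$.

Let $t\neq p$ be a prime divisor of $|X(q)|$. The order of $q$ modulo $t$ divides some $2j$. Hence the order of any $\pm q^i$ modulo any power of $t$ is coprime to $n$, and so $q^{in}\pm1$ and $q^i\pm1$ have the same $t$-part. Therefore $d(q^n)=d(q)$ and $|S|_t=|X(q)|_t$. The index $|C:X(q)|$ divides $d(q)$, whose prime divisors are all of this kind, so $C=X(q)$. Now (b) follows from Coprime Action, and (a) follows on using $E$ in place of $R$.

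(c). Here $q^n\geq2^9$. By \cite[6.1.4]{GLS}, $|\Mult(S)|=d(q^n)=d(q^m)$, and this divides $|\Mult(X(q^m))|$.

(d). Let $\bT\bU^+$ and $\bT\bU^-$ be the standard opposite Borel subgroups. The quotient of $\bU^+$ by the product of its nonsimple root groups consists of vectors over $\br{\F}_p$, with one coordinate for each simple root. By the Lang--Steinberg Theorem, $C\cap\bU^+$ maps onto the group of $\rho$-fixed vectors, which contains $v=(1,\ldots,1)$. A preimage of $v$ is regular unipotent, so it lies in only one Borel subgroup \cite[5.1.3]{Ca}. Likewise $\bT\bU^-$ is the only Borel subgroup containing $C\cap\bU^-$.

Let $\alpha\in\Aut(S)$ centralize $C$. By \cite[2.5.1, 2.5.4]{GLS}, $\alpha$ is the restriction of $g\gamma$, where $g\in\bG$ and $\gamma$ lies in the group generated by the standard field and graph automorphisms of the abstract group $\bG$. Both $g\gamma$ and $\gamma$ normalize the two Borel subgroups, so $g\in\bT$. Both fix $v$ and $\bG$ is adjoint, so $g=1$. Thus $\gamma$ fixes every $\rho$-fixed vector, and in particular it stabilizes each orbit of $\rho$ on the simple roots.

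Let $a$ lie in a longest orbit, of length $k$. Multiplying $\gamma$ by a power of $\rho$, we arrange that it fixes $a$. The $a$-coordinates of the $\rho$-fixed vectors fill the fixed field of $\rho^k$. Multiplying by a power of $\rho^k$, we may therefore arrange that $\gamma$ is trivial on that coordinate. If there are two root lengths then $\gamma=1$. Otherwise $\gamma$ merely permutes the coordinates. No two of them agree on all $\rho$-fixed vectors, so again $\gamma=1$. Hence $\alpha\in R$.

(e). If $C$ is simple, use (d). In the four almost simple cases, $S$ has a faithful module in characteristic $p$ of dimension $4$, $6$, $7$, $26$ respectively. This is the least degree of a nontrivial irreducible $p$-modular representation of $F^*(C)$, by \cite{MA}. So $F^*(C)$ is absolutely irreducible and Schur's Lemma applies. If $C$ is $\Lt(3)$ or $\Ut(2)$ then the preimage of $F^*(C)$ in $\mathrm{SL}_2$ or $\mathrm{SL}_3$ is extraspecial and absolutely irreducible. Commutation then embeds $C_S(F^*(C))$ in $\Hom(F^*(C),\br{\F}_p^{\times})$, a group of order $|F^*(C)|$.
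\end{proof}

\begin{proof}[Proof of Theorem~\ref{s:main}]
If $m=1$ then $Y\unlhd C$ and (a) holds. So let $m>1$ and put $M=YC$. Then $M\neq C$.

Suppose that $M$ has a characteristic elementary abelian $t$-subgroup $V\neq1$. By Coprime Action, $V$ lies in every $R$-invariant Sylow $t$-subgroup of $S$. As $\bU^+\cap\bU^-=1$, we have $t\neq p$. We show that $F^*(C)$ centralizes $V$. If $t$ divides $|C|$ then $V\unlhd C$ by Lemma~\ref{s:1}(b), so $F^*(C)\leq V$. If not, then $t$ does not divide $|W|$. An abelian group of semisimple elements normalizes a maximal torus \cite[II.5.16]{SS}, so $V$ lies in one. A Frattini argument with the maximal tori of $C_{\bG}(V)$ shows that $N_{\bG}(V)/C_{\bG}(V)$ is a section of $W$. The order formulae give $|C|>|W|$, so $C_C(V)\neq1$ and $F^*(C)\leq C_C(V)$.

By Lemma~\ref{s:1}(e), $C$ is solvable. If $C$ is $\Lt(3)$ or $\Ut(2)$ then $V=F^*(C)$ and $[M,R]\leq C_M(V)=V\leq C$, which forces $M=C$. Thus $C$ is small, $V\leq T_n$ and $M\leq T_nC$. Since $[Y,R]\leq Y\cap T_n$ and $T_n$ is cyclic, the subgroup of index $m'$ in $R$ centralizes $Y$ if and only if every subgroup of prime order in $Y\cap T_n$ lies in $T_{m'}$. This gives (c).

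Now suppose that $F(M)=1$. Let $L$ be a component of $M$, so $L$ is simple, and put $L^*=\langle L^R\rangle$. By Lemmas~\ref{prel:1}(a) and \ref{s:1}(a), $C_{L^*}(R)$ is isomorphic to $L$ or to a subgroup of $L$ of Lie type. Its order therefore has a prime divisor $t\neq p$. By Lemma~\ref{s:1}(b), $R$ centralizes a Sylow $t$-subgroup of $L^*$. Hence $R$ normalizes $L$.

Put $E=C_R(L)$ and $k=|R:E|$. We claim that $L=F^*(C_S(E))$. If $k=1$ then $L$ is a component of $C$ and this is clear. Let $k>1$. Then $L\cong X'(u^k)$ and $C_L(R)\cong X'(u)$ for some $X'$ and $u$. The characteristic of $L$ divides $|C|$, and $R$ centralizes no Sylow subgroup of $L$ for this prime. By Lemma~\ref{s:1}(b) the characteristic is $p$. As $C_L(R)$ is subnormal in $C$, (K1) gives $C_L(R)=C$. Then
\[
|L|_p=|C|_p^{\,k}=|C_S(E)|_p .
\]
So $L$ contains an $R$-invariant Sylow $p$-subgroup of $C_S(E)$. Since $C\leq L$, it contains all of them. Among them are the two groups $C_S(E)\cap\bU^{\pm}$, which generate $C_S(E)$. The claim follows.

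In particular every component of $M$ contains $F^*(C)$, so $L=F^*(M)$. Then $[M,E]\leq C_M(L)=1$. Since $M\neq C$ we have $k>1$, so $M=L=X(q^k)$. As $1\neq Y\unlhd M$, (b) holds.
\end{proof}

The last lemma of this section adapts \cite[Lemmas~4.2 and 4.3]{I}, the first of which is credited there to Lyons.

\begin{Lemma}\label{s:2}\mbox{}
\begin{enumerate}
\item[(a)] $S$ has a section $\Lt(q^n)$ or $\Sz(q^n)$.
\item[(b)] Let $\ell$ be a prime. Then $S$ has an $R$-invariant subgroup $P$, of odd prime order different from $\ell$, on which $R$ is faithful and which is inverted by an element of $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
There is an $R$-invariant subgroup $L\cong\mathrm{SL}_2(q^n)$, $\Lt(q^n)$ or $\Sz(q^n)$ such that $|C_L(E)|$ divides $q^{2m}(q^{4m}-1)$ whenever $E\leq R$ has index $m$. For type ${}^2B_2$ take $S$ itself. For ${}^2F_4$ use the standard Levi subgroup of type $B_2$. For ${}^2G_2$ take $C_S(z)'$, where $z\in C$ is an involution. In all other cases use the subgroup of type $A_1$ belonging to the highest root. This proves (a).

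By Zsigmondy's Theorem, $|L|$ has a prime divisor modulo which $q$ has order $n$. It has another modulo which $q$ has order $2n$, or $4n$ if $L$ is a Suzuki group. The exception $q=2$, $2n=6$ does not occur because $3$ divides $|\Lt(8)|$. Let $t\neq\ell$ be one of these two odd primes. The Sylow $t$-subgroups of $L$ are cyclic and inverted in $L$. If $m$ is a proper divisor of the odd number $n$ then $n\nmid4m$, so $t\nmid|C_L(E)|$ whenever $E\neq1$. Take $P$ of order $t$ in an $R$-invariant Sylow $t$-subgroup of $L$.
\end{proof}

\section{Minimal normal subgroups}\label{n}

The notation below is fixed for this section.

\begin{Hypothesis}\label{n:h}\mbox{}
\begin{itemize}
\item Hypothesis~\ref{prel:h} holds.
\item $N=S_1\times\cdots\times S_k$ is a minimal $A$-invariant normal subgroup of $G$, with each $S_j$ nonabelian and simple.
\item $R_j$ is the image of $N_A(S_j)$ in $\Aut(S_j)$, and $C_j=C_{S_j}(R_j)$.
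\item For $H\in\cH$, $Y_j(H)$ is the projection of $H\cap N$ on $S_j$, and $M_j(H)=Y_j(H)C_j$.
\end{itemize}
\end{Hypothesis}

\noindent By Lemma~\ref{prel:1}(a), $C_N(A)$ projects onto $C_j$. So $Y_j(H)$ is $R_jC_j$-invariant and $M_j(H)$ is a group. The composition factors of $Y_j(H)$ lie in $\Sigma$. We have $C_{\Aut(S_j)}(C_j)=R_j$, by Lemma~\ref{s:1}(d) if $R_j\neq1$ and trivially otherwise. As in \cite{I}, the groups $\langle S_j^A\rangle$ are called the \emph{$A$-components} of $N$.

\begin{Theorem}\label{n:main}\mbox{}
\begin{enumerate}
\item[(a)] Suppose $S_1\notin\Sigma$. Then $S_1\cong X(q^n)$, where $A$ has an element of order $n$ and $n=\lcm(a,b_1,\ldots,b_s)$. Here $1<a<n$, $X(q^a)\in\Sigma$, and each $b_i$ is the degree over $X(q)$ of a member of $\Sigma$.
\item[(b)] Suppose $A$ is cyclic of prime power order and $\Mult(S_1)\neq1$. Then some member of $\cH$ contains some $S_j$.
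\end{enumerate}
\end{Theorem}

Parts (a) and (b) of the next lemma are modelled on \cite[Theorem~4.4(c)]{I} and \cite[Lemma~4.1]{II}.

\begin{Lemma}\label{n:1}
Let $H\in\cH$.
\begin{enumerate}
\item[(a)] Let $L$ be an $A$-component of $N$. An $A$-invariant subgroup $Q\leq G$ that centralizes $C_L(A)$ centralizes $L$.
\item[(b)] If $Y_j(H)=1$ then $[H,S_j]=1$. Hence for each $j$ there is $H'\in\cH$ with $Y_j(H')\neq1$.
\item[(c)] If $h\in H$ and $S_i^h=S_j$ then $Y_i(H)^h=Y_j(H)$ and $M_i(H)^h=M_j(H)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a). The factors on which $C_L(A)$ projects nontrivially are those of $L$, so $Q$ permutes them. By Lemma~\ref{prel:1}(b) it normalizes each such factor $S_j$. It then centralizes $C_j$, so it induces a subgroup of $R_j$. By coprimeness this subgroup is trivial.

(b). Put $L=\langle S_j^A\rangle$. Then $H\cap N$ projects trivially on $L$. Let $c\in C_L(A)$ and $h\in H$. We have $c^h=c[c,h]$ with $[c,h]\in H\cap N$. Since $c$ and $c^h$ have equally many nontrivial coordinates, $[c,h]=1$. Now use (a). The last statement holds because $G=\langle\cH\rangle$.

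(c). The groups $H\cap N$ and $HC_N(A)\cap N=(H\cap N)C_N(A)$ are normalized by $H$. Their projections on $S_j$ are $Y_j(H)$ and $M_j(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{n:main}]
(a). Call a pair $(H,j)$ \emph{active} if $Y_j(H)\neq1$. Every $j$ occurs in an active pair. If $R_j=1$ then such a $Y_j(H)$ is normal in $S_j$, contrary to $S_j\notin\Sigma$. So every $R_j$ is nontrivial.

By the Schur--Zassenhaus Theorem, $N_G(S_1)$ has a complement in $N_{AG}(S_1)$, and some conjugate of this complement lies in $A$. After renumbering, we may take the complement to be $N_A(S_1)$. Then $n=|R_1|$ is the $\pi(A)$-part of the order of the group induced on $S_1$ by $N_{AG}(S_1)$. As $AG$ is transitive on the factors, every $|R_j|$ divides $n$. Since $R_1$ is cyclic, $A$ has an element of order $n$. Write $S_1\cong X(q^n)$. Then $C_{S_j}(E)\cong X(q^{n/|E|})$ for all $j$ and all $E\leq R_j$.

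For an active pair put
\[
E_j(H)=C_{R_j}(Y_j(H))=C_{\Aut(S_j)}(M_j(H)).
\]
The second expression shows that this group is determined by $M_j(H)$ alone.

\begin{Claim}
The greatest common divisor $e$ of the numbers $|E_j(H)|$ is $1$.
\end{Claim}

\begin{proof}
Let $D_j$ be the subgroup of order $e$ in the cyclic group $R_j$. Let $h\in H\in\cH$ with $S_i^h=S_j$. If $(H,i)$ is active then by Lemma~\ref{n:1}(c) so is $(H,j)$, and $h$ carries $E_i(H)$ to $E_j(H)$. Hence it carries $D_i$ to $D_j$. If $(H,i)$ is not active then $h$ centralizes $S_i$, and the same conclusion holds. Since $G=\langle\cH\rangle$, every $g\in G$ with $S_i^g=S_j$ carries $D_i$ to $D_j$. Taking $g\in S_1$ gives $[\Inn(S_1),D_1]\leq\Inn(S_1)\cap D_1=1$. Thus $D_1=1$.
\end{proof}

So $n$ is the least common multiple of the numbers $m(H,j)=n/|E_j(H)|$. Consider an active pair with $m=m(H,j)>1$, and apply Theorem~\ref{s:main} to $S_j$, $R_j$ and $Y_j(H)$. The group $C_{S_j}(E_j(H))\cong X(q^m)$ is simple, so in cases (a) and (b) of that theorem $Y_j(H)\cong X(q^m)$. In case (c), $C_j$ is small. Then $|R_j|=n$, $X(q)$ is small, and $m$ is a least common multiple of degrees of composition factors of $Y_j(H)$. Thus $n$ is a least common multiple of degrees of members of $\Sigma$.

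It remains to find an active pair with $a=m(H,j)>1$ and $Y_j(H)\cong X(q^a)$; then $a<n$ because $S_1\notin\Sigma$. Suppose there is none. As $n>1$, case (c) occurs, so $X(q)$ is small. Each active pair is in case (c) or has $m(H,j)=1$, and either way $|R_j|=n$. Put $T^{(j)}=C_{S_j}(F^*(C_j))$. For all $H$ and $j$ we now have $C_j\leq M_j(H)\leq T^{(j)}C_j$, and so $T^{(j)}=C_{S_j}(O_{2'}(M_j(H)))$. By Lemma~\ref{n:1}(c), $G$ permutes the groups $T^{(j)}$. Then $T^{(1)}\unlhd S_1$, which is impossible.

\medskip
(b). If $[N,A]=1$ then $H\cap N\unlhd N$ for all $H\in\cH$, and Lemma~\ref{n:1}(b) gives the result. Otherwise let $Z$ be the smallest subgroup of $A$ that does not centralize $N$.

Let $H\in\cH$ and suppose $[H\cap N,Z]=1$. Then $(H\cap N)C_N(A)$ is normalized by $H$ and centralized by $Z$, so it is centralized by $[H,Z]$. By Lemma~\ref{n:1}(a), $[H,Z]\leq C_G(N)$. This cannot hold for every $H$, since then $[N,Z]\leq N\cap C_G(N)=1$. We may therefore choose $H\in\cH$ and an $A$-component $L=S_1\times\cdots\times S_l$ such that $Z$ does not centralize the projection $Y$ of $H\cap N$ on $L$.

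We show that $Y=L$. The subgroups of $A$ form a chain, so $C_A(Y)=C_A(L)=C_A(N)$. Only the action on $L$ is involved, so we factor out this kernel and take $A$ to be faithful on $Y$. As $A$ is abelian, $A_1=N_A(S_1)$ normalizes each factor of $L$ and is faithful on it.

Let $j\leq l$. If $A_1=1$ then $1\neq Y_j(H)\unlhd S_j$, so $Y_j(H)=S_j$. If $A_1\neq1$ then $Z\leq A_1$, and $Z$ is nontrivial on one, hence on each, of $Y_1(H),\ldots,Y_l(H)$. So $R_j$ is faithful on $Y_j(H)$. In case (c) of Theorem~\ref{s:main}, the assumption $\Mult(S_j)\neq1$ would force $S_j\cong\Sz(8)$, by \cite[6.1.4]{GLS}. But then $|T_3|=5$ and $Y_j(H)\leq C_j$, which is false. Thus $Y_j(H)=S_j$ here too.

Being a subdirect product of nonabelian simple groups, $Y$ is a direct product of full diagonal subgroups, one for each block of a partition of $\{1,\ldots,l\}$. These are permuted transitively by $A$. Let $D$ be the one involving $S_1$, let $L_D$ be the product of the factors in its block, and put $B=N_A(D)$. Then $A_1\leq B$ and $B$ is transitive on the block. Also $B$ is faithful on $D$, because $A$ is abelian and faithful on $Y$.

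Now $C_L(A)$ normalizes $D=Y\cap L_D$, and $D$ is self-normalizing in $L_D$. So the projection of $C_L(A)$ on $L_D$ lies in $C_D(B)$, whence $|C_D(B)|\geq|C_{S_1}(A_1)|$. Since $D\cong S_1$, Lemma~\ref{s:1}(a) gives $|B|\leq|A_1|$. Hence $B=A_1$, $D=S_1$ and $Y=L$. Finally
\[
H\geq[H\cap N,C_L(A)]=[L,C_L(A)]=L.\qedhere
\]
\end{proof}

\section{Modules}\label{m}

Modules are finite dimensional. The standing assumptions of this section are these.

\begin{Hypothesis}\label{m:h}\mbox{}
\begin{itemize}
\item $G$ is a $K$-group with a coprime action of the group $A$.
\item $\ell$ is a prime not dividing $|A|$, and $G$ has no composition factor of order $\ell$.
\item $V$ is an $AG$-module over a field $\F$ of characteristic $\ell$.
\end{itemize}
\end{Hypothesis}

\begin{Theorem}\label{m:main}
Suppose $C_V(A)=0$.
\begin{enumerate}
\item[(a)] $H^1(AG,V)=0$.
\item[(b)] If $G$ has a minimal $A$-invariant normal subgroup $N$ such that $V_N$ has no trivial composition factor, then $H^2(AG,V)=0$.
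\end{enumerate}
\end{Theorem}

\noindent Extending scalars, we take $\F$ to be algebraically closed. Taking $A$-fixed points is exact. So the condition $C_V(A)=0$ passes to sections of $V$, and $H^i(AG,V)=H^i(G,V)^A$. The first lemma is related to \cite[Theorem~4.1(f)]{I}, where $A$ has prime order.

\begin{Lemma}\label{m:1}
Suppose that $G=S_1\times\cdots\times S_k$ with $k\geq1$ and each $S_j$ nonabelian simple, that $A$ is faithful on $G$, and that $V_G$ is faithful and homogeneous. Then $C_V(A)\neq0$.
\end{Lemma}

\begin{proof}
Since $|G|$ is even, $|A|$ is odd. The module $V_G$ is a sum of copies of $W_1\otimes\cdots\otimes W_k$, where $W_j$ is a faithful irreducible $S_j$-module. Let $R_j$ be the group induced on $S_j$ by $N_A(S_j)$.

Let $j$ run over representatives of the $A$-orbits on $\{1,\ldots,k\}$. We choose an $R_j$-invariant subgroup $P_j\leq S_j$, of prime order different from $\ell$, and two linear characters $\mu_j,\nu_j$ of $P_j$ that occur in $W_j$ and lie in distinct regular $R_j$-orbits. If $R_j=1$ then any such subgroup will do, since it does not act by scalars. Otherwise take $P_j$ from Lemma~\ref{s:2}(b), let $\mu_j$ be a nontrivial character that occurs, and put $\nu_j=\mu_j^{-1}$. This occurs because $P_j$ is inverted in $S_j$, and it lies in another orbit because $|R_j|$ is odd.

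Use the action of $A$ to define $P_j$ for all $j$, and let $\Lambda_j$ be the set of characters of $P_j$ that occur in $V$. Then $A$ acts on the disjoint union of the $\Lambda_j$. Let $\Lambda'$ and $\Lambda''$ be the unions of the $A$-orbits of the $\mu_j$ and of the $\nu_j$ respectively. These sets are disjoint, and each meets every $\Lambda_j$ in a regular $R_j$-orbit.

A permutation group of odd order has a regular orbit on the power set, by a theorem of Gluck \cite[Corollary~1]{Gl}. So there is $\Delta\subseteq\{1,\ldots,k\}$ whose stabilizer in $A$ fixes every index. Choose $\lambda_j\in\Lambda_j\cap\Lambda'$ for $j\in\Delta$ and $\lambda_j\in\Lambda_j\cap\Lambda''$ for $j\notin\Delta$. By the tensor decomposition, the character $\lambda=(\lambda_1,\ldots,\lambda_k)$ of $P_1\times\cdots\times P_k$ occurs in $V$. An element of $A$ that fixes $\lambda$ stabilizes $\Delta$. It therefore normalizes each $S_j$ and fixes each $\lambda_j$, so it is trivial. If $v\neq0$ is a $\lambda$-eigenvector then the vectors $va$, $a\in A$, lie in distinct eigenspaces. Their sum is a nonzero element of $C_V(A)$.
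\end{proof}

\begin{Lemma}\label{m:2}
Suppose that $G$ is a direct product of nonabelian simple groups, $V$ is irreducible, $[V,G]\neq0$ and $C_V(A)=0$. Then $H^i(AG,V)=0$ for $i\leq2$.
\end{Lemma}

\begin{proof}
By Clifford's Theorem, $V$ is induced from an irreducible $BG$-module $U$, where $B\leq A$ and $U_G$ is homogeneous. We have $C_U(B)\cong C_V(A)=0$. By Shapiro's Lemma we may thus suppose that $V_G$ is homogeneous.

Write $G=G_1\times G_0$ with $G_0=C_G(V)$, and put $A_0=C_A(G_1)$. Then $C_V(A_0)$ is a submodule. It is not $V$, by Lemma~\ref{m:1} applied to $A/A_0$ and $G_1$. So it is zero, and
\[
H^i(G_1,V)^{A_0}=H^i(G_1,C_V(A_0))=0
\]
for all $i$. Since $H^0(G_1,V)=0$ and $H^1(G_0,\F)=0$, the K\"unneth formula shows that restriction $H^i(G,V)\to H^i(G_1,V)$ is an isomorphism for $i\leq2$. It commutes with $A$, so $H^i(G,V)^A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m:main}]
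(a). We use induction on $|G|$, the case $G=1$ being clear. Let $N$ be a minimal $A$-invariant normal subgroup of $G$. If $N$ is abelian then $AN$ is an $\ell'$-group, so $H^1(AN,V)=0$. If $N$ is nonabelian then $H^1(AN,U)=0$ for every $AN$-composition factor $U$ of $V$. This follows from Lemma~\ref{m:2} when $[U,N]\neq0$, and from $\Hom(N,U)=0$ otherwise. In both cases $H^1(N,V)^A=0$. By induction $H^1(AG/N,C_V(N))=0$, and the inflation-restriction sequence gives the result.

(b). For $j\leq2$ we have $H^j(N,V)^A=H^j(AN,V)=0$. This is clear if $N$ is abelian and follows from Lemma~\ref{m:2} otherwise. Consider the terms $H^{2-j}(AG/N,H^j(N,V))$ of the Lyndon--Hochschild--Serre spectral sequence. The term with $j=0$ vanishes because $C_V(N)=0$. The term with $j=1$ vanishes by (a), applied to $G/N$ and the module $H^1(N,V)$. The term with $j=2$ is contained in $H^2(N,V)^A=0$.
\end{proof}

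\section{Composition factors}\label{j}

\begin{Theorem}\label{j:main}
Under Hypothesis~\ref{prel:h}, let $S$ be a composition factor of $G$ that is not in $\Sigma$. One of the following holds.
\begin{enumerate}
\item[(a)] $S\cong X(q^n)$, where $A$ has an element of order $n$ and $n=\lcm(a,b_1,\ldots,b_s)$. Here $1<a<n$, $X(q^a)\in\Sigma$, and each $b_i$ is the degree over $X(q)$ of a member of $\Sigma$. In particular $n$ is composite.
\item[(b)] $|S|$ is a prime dividing $|\Mult(F)|$ for some nonabelian $F\in\Sigma$, and $A$ is not cyclic of prime power order.
\end{enumerate}
\end{Theorem}

\noindent For an automorphism of prime order, the analogy with Wielandt's theorem is exact.

\begin{Corollary}
If Hypothesis~\ref{prel:h} holds and $|A|$ is prime, then every composition factor of $G$ lies in $\Sigma$.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{j:main}]
Pass to a quotient of $G$, by an $A$-invariant normal subgroup, that is as small as possible subject to having $S$ as a composition factor. Let $V$ be a minimal $A$-invariant normal subgroup and put $\br G=G/V$. Then $S$ is not a composition factor of $\br G$. Hence $V$ is a direct power of $S$, and it is the only minimal $A$-invariant normal subgroup of $G$. If $S$ is nonabelian then (a) holds by Theorem~\ref{n:main}(a).

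Let $|S|=\ell$ be prime. Since $S\notin\Sigma$,
\[
H\cap V=1\quad\text{for all }H\in\cH.
\]
In particular $G\neq V$. Let $\br N=N/V$ be a minimal $A$-invariant normal subgroup of $\br G$.

\begin{Claim}
$V\leq Z(N)$.
\end{Claim}

\begin{proof}
Suppose not. As $V$ is an irreducible $A\br G$-module, $V_{\br N}$ has no trivial composition factor. For $H\in\cH$ we have $[H,C_V(A)]\leq H\cap V=1$, so $C_V(A)\leq C_V(G)=1$. By Theorem~\ref{m:main}(b), $V$ has a complement $K$ in $AG$. The complements to $V$ in $AV$ are conjugate, so we may take $A\leq K$.

Let $H\in\cH$. Both $AH$ and $K\cap AHV$ are complements to $V$ in $AHV$. By Theorem~\ref{m:main}(a), applied to $H$, there is $v\in V$ with $(AH)^v\leq K$. Then $[A,v]\leq K\cap V=1$, so $v=1$ and $H\leq K$. Thus $G=\langle\cH\rangle\leq K$, which is absurd.
\end{proof}

If $\br N$ were abelian it would be an $\ell'$-group, and then $N=V\times O_{\ell'}(N)$, against the uniqueness of $V$. So $\br N$ is perfect. By uniqueness $V\leq N'$, so $N$ is perfect. Hence $N$ is a central product of quasisimple groups that are conjugate in $AG$, and $V$ is the product of their centers. Let $L$ be any one of them. Then $1\neq Z(L)\leq V$, so $\ell$ divides $|\Mult(\br L)|$.

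Apply Theorem~\ref{n:main} to $\br G$ and $\br N$. By part (a) and Lemma~\ref{s:1}(c), $\ell$ divides $|\Mult(F)|$ for some $F\in\Sigma$, namely $F=\br L$ or $F=X(q^a)$. Suppose $A$ is cyclic of prime power order. By part (b) we can choose $L$ and $H\in\cH$ with $L\leq HV$. Then $LV=(H\cap LV)V$, so $L=(LV)'\leq H$. This contradicts $H\cap V=1$. Hence (b) holds.
\end{proof}

\section{$\cP$-subgroups}\label{p}

From now on we fix $\cP$ as follows.

\begin{Hypothesis}\label{p:h}
$\cP$ is a group theoretic property that holds for the trivial group and is closed under normal subgroups, quotients and extensions.
\end{Hypothesis}

\noindent Thus a group is a $\cP$-group if and only if all its composition factors are. We come to the main result.

\begin{Theorem}\label{p:main}
Let $A$ be a group. Then $O_{\cP}(G;A)$ is a $\cP$-group for every coprime action of $A$ on a $K$-group $G$ if and only if both of the following hold.
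\begin{enumerate}
\item[(F)] Let $n$ be the order of an element of $A$ and let $X(q^n)$ be a $K$-group of order coprime to $|A|$. Suppose that $n=\lcm(a,b)$ with $a>1$, that $X(q^a)$ is a $\cP$-group, and that some simple $\cP$-group has degree $b$ over $X(q)$. Then $X(q^n)$ is a $\cP$-group.
\item[(M)] Either $A$ is cyclic of prime power order, or $\Mult(S)$ is a $\cP$-group whenever $S$ is a nonabelian simple $K$-group that is a $\cP$-group of order coprime to $|A|$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{p:c1}
Let $A$ act coprimely on the $K$-group $G$. Then $G$ has a unique maximal $AC_G(A)$-invariant $\cP$-subgroup in each of these cases:
\begin{enumerate}
\item[(a)] $\cP$ is subgroup closed and $A$ has no element of composite order;
\item[(b)] $|A|$ is prime;
\item[(c)] all $\cP$-groups are solvable.
\end{enumerate}
\end{Corollary}

\noindent Indeed, (F) can fail only if $n$ is composite and some $\cP$-group is nonsolvable. Condition (M) is vacuous in (b) and (c). It holds for subgroup closed $\cP$ because the primes dividing $|\Mult(S)|$ divide $|S|$. Case (a) contains \cite[Theorem~5.2]{II}.

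\begin{Lemma}\label{p:1}
If \textup{(F)} fails then $A$ acts coprimely on a $K$-group $G$ such that $G=O_{\cP}(G;A)$ and $G$ is not a $\cP$-group.
\end{Lemma}

\begin{proof}
Let $S=X(q^n)$, $a$ and $b$ violate (F), and let $F$ be a simple $\cP$-group of degree $b$. Use the notation of Hypothesis~\ref{s:h}. Put $Y_1=X(q^a)$. Let $Y_2\cong F$ be $X(q^b)$ or a subgroup of $T_b$, as appropriate. These subgroups of $S$ are $RC$-invariant, and their centralizers in $R$ have indices $a$ and $b$. So $R$ is faithful on the nonsolvable group $\langle Y_1,Y_2\rangle$, which equals $S$ by Theorem~\ref{s:main}.

Let a cyclic subgroup $B\leq A$ of order $n$ act on $S$ as $R$, and let $G$ be the base group of the corresponding twisted wreath product. Thus $G$ is a direct product of $|A:B|$ copies of $S$, permuted transitively by $A$, and $N_A(S)=B$. Each $\langle Y_i^A\rangle$ is a direct power of $Y_i$, and is $AC_G(A)$-invariant by Lemma~\ref{prel:1}(a). These two $\cP$-subgroups generate $G$.
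\end{proof}

\begin{Lemma}\label{p:2}
The conclusion of Lemma~\ref{p:1} also holds if \textup{(M)} fails.
\end{Lemma}

\begin{proof}
Let $S$ violate (M). Choose a quasisimple group $\widehat S$ with $\widehat S/Z(\widehat S)\cong S$ whose center has prime order $\ell$ and is not a $\cP$-group. Since $A$ is not cyclic of prime power order, it has subgroups $B_1$ and $B_2$, neither of which contains the other. Let $\Omega$ be the set of right cosets of $B_1\cap B_2$. Then $A$ acts coprimely on the group $D$ of functions $\Omega\to\widehat S$.

The right cosets of $B_i$ partition $\Omega$ into blocks. Let $D_i$ consist of the functions that are constant on these blocks. It is $A$-invariant and contains $C_D(A)$, the group of constant functions. The two blocks through a point meet only in that point and $\widehat S$ is perfect, so taking commutators shows that $D=\langle D_1,D_2\rangle$.

Put $Z=Z(D_1)Z(D_2)$. We have $|Z(D_i)|\leq\ell^{|\Omega|/2}$ and $Z(D_1)\cap Z(D_2)\neq1$, so $Z<Z(D)$. Hence $G=D/Z$ is not a $\cP$-group. The images of $D_1$ and $D_2$ are direct powers of $S$. They generate $G$, and they contain $C_G(A)$ by Coprime Action.
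\end{proof}

\begin{proof}[Proof of Theorem~\ref{p:main}]
The two lemmas prove necessity. Suppose that (F) and (M) hold and that $A$ acts coprimely on the $K$-group $G$. Let $\cH$ be the set of $AC_G(A)$-invariant $\cP$-subgroups, and apply Theorem~\ref{j:main} to $\langle\cH\rangle=O_{\cP}(G;A)$. The members of $\Sigma$ are $\cP$-groups, so we need only consider a composition factor $S\notin\Sigma$.

In case (b) of that theorem, $S$ is a $\cP$-group by (M). In case (a) put $n_0=a$ and $n_i=\lcm(n_{i-1},b_i)$. Then $A$ has an element of order $n_i$, and $X(q^{n_i})\leq S$ is a $K$-group of order coprime to $|A|$. By (F) and induction on $i$, every $X(q^{n_i})$ is a $\cP$-group. The last of these is $S$.
\end{proof}

We can now say precisely for which operator groups Flavell's theorem is true.

\begin{Corollary}\label{p:c2}
For a group $A$, the following are equivalent.
\begin{enumerate}
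\item[(a)] $O_{\cP}(G;A)$ is a $\cP$-group whenever $\cP$ is closed under subgroups, quotients and extensions and $A$ acts coprimely on the $K$-group $G$.
\item[(b)] $A$ has no element whose order $n$ is of either of these kinds:
\begin{enumerate}
\item[(i)] $n=r^2$ for an odd prime $r$, and $|A|$ is coprime to $|\Lt(2^n)|$ or to $|\Sz(2^n)|$;
\item[(ii)] $n=rs$ for distinct odd primes $r,s$, and either $|A|$ is coprime to $|\Sz(2^n)|$ or $(t-1)\nmid 2n$ for every prime divisor $t$ of $|A|$.
\end{enumerate}
\end{enumerate}
In particular, an $r$-group satisfies \textup{(a)} if and only if $r=2$ or its exponent divides $r$.
\end{Corollary}

\begin{proof}
The last alternative in (ii) holds if and only if $|A|$ is coprime to $|\Lt(p^n)|$ for some prime $p$. One direction is Fermat's Little Theorem. For the other, use Dirichlet's Theorem to choose $p$ to be a primitive root modulo every $t$.

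Suppose (b) fails. We obtain a $K$-group $S=X(q^n)$, of type $\Lt$ or $\Sz$, whose order is coprime to $|A|$. Let $\cP$ be the property that all composition factors have order less than $|S|$. In case (ii), (F) fails with $a=r$ and $b=s$. In case (i), $q=2$ and $T_r<T_n$. Let $E\leq R$ have order $r$. Then $[T_n,E]$ is nontrivial and meets $T_r$ trivially, so it contains a group of prime order and degree $n$. Thus (F) fails with $a=r$ and $b=n$.

Suppose (a) fails. Since (M) holds, (F) fails for some $X,q,a,b,n$. Then $n$ is odd and $1<a<n$. If $n$ is a power of a prime $r$ then $r^2\mid n$ and $b=n$. The simple $\cP$-group of degree $b$ is not $X(q^n)$, so $X(q)$ is small, and $r^2$ is of kind (i). Otherwise $rs\mid n$ for distinct primes $r,s$. By Lemma~\ref{s:2}(a), $X(q^n)$ has a section $\Lt(p^{rs})$ or $\Sz(2^{rs})$, so $rs$ is of kind (ii).

For the final statement, note that Suzuki groups are $3'$-groups, and that $2^{2r^2}-1\equiv3\not\equiv0\pmod r$ for primes $r\geq5$.
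\end{proof}

\begin{Example}
Let $A$ be cyclic of order $9$ and act faithfully on $G=\Sz(2^9)$. Here $|T_9|=5\cdot109$. The subgroup $\Sz(8)$ and the subgroup of order $109$ in $T_9$ are $AC_G(A)$-invariant $37'$-groups. They generate $G$, whose order is divisible by $37$. So (F) is a genuine restriction even for the property ``is a $\pi$-group''.

Next let $A$ be elementary abelian of order $49$, and let $\cP$ be the property that every composition factor is isomorphic to $\Lt(5)$. Then (F) holds and (M) fails.
\end{Example}

\section{Near $(A,\cP)$-subgroups}\label{near}

In \cite[\S6]{II}, $G$ is called a \emph{near $(A,\cP)$-group} when $C_G(A)$ is a $\cP$-group. For this notion neither obstruction arises. Part (b) below is \cite[Theorem~6.4(a)]{II} when $A$ is elementary abelian and $\cP$ is subgroup closed.

\begin{Theorem}\label{near:main}
Let Hypothesis~\ref{prel:h} hold.
\begin{enumerate}
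\item[(a)] Each nonabelian composition factor of $C_G(A)$ is a composition factor of $C_H(A)$ for some $H\in\cH$.
\item[(b)] Suppose that all solvable groups are $\cP$-groups. If the members of $\cH$ are near $(A,\cP)$-groups then so is $G$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a). By Coprime Action and induction, we need only treat a nonabelian composition factor of $C_N(A)$, with $N$ as in Hypothesis~\ref{n:h}. By Lemma~\ref{prel:1}(a) and (K1), it is $F^*(C_j)$ for some $j$ with $C_j$ nonsolvable. Choose $H\in\cH$ with $Y_j(H)\neq1$. Then $Y_j(H)$ is nonsolvable, by Theorem~\ref{s:main} if $R_j\neq1$ and trivially otherwise.

Let $Y$ be the projection of $H\cap N$ on $L=\langle S_j^A\rangle$. Then $Y$ is nonsolvable, so it has a nonabelian $A$-composition factor. By Lemmas~\ref{prel:1}(a) and \ref{s:1}(a), $A$ has nontrivial fixed points on that factor. Hence $1\neq C_Y(A)\unlhd C_L(A)\cong C_j$, and $F^*(C_j)$ is a composition factor of $C_Y(A)$. By Coprime Action, $C_Y(A)$ is an image of the normal subgroup $C_{H\cap N}(A)$ of $C_H(A)$.

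(b). By (a), all composition factors of $C_G(A)$ are $\cP$-groups.
\end{proof}

\end{document}
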